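\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title{When chaos forces period-doubling cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sander and Yorke proved that a generic family of maps has infinitely many period-doubling cascades on its way to chaos, provided that all but finitely many periodic orbits of the chaotic map have the same unstable dimension. They conjectured that it is enough for most orbits to do so.

We give a necessary and sufficient condition for cascades when the two end maps are hyperbolic and coded by subshifts of finite type. Either every generic family joining them has infinitely many cascades or, after contracting directions are added, some generic family has none. The periods and the unstable dimensions of the basic sets decide which case occurs. In particular the conjecture fails, and it fails on a $C^1$-open set of families. In its place there is a quantitative statement that needs no uniform hyperbolicity: the number of successive doublings that must occur is at least the binary logarithm of a ratio of two orbit growth rates. This bound is sharp.
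\end{abstract}

\section{Introduction}

The map $x\mapsto\mu-x^2$ has no periodic orbits at $\mu=-1$ and has a horseshoe at $\mu=3$. Between these values lie infinitely many period-doubling cascades. Sander and Yorke \cite{SY} gave a reason for this that works in every dimension. The regular periodic orbits of a generic family are arranged in paths. A path that leaves the chaotic map and comes back to it must return with an unstable dimension of the opposite parity. If only finitely many such orbits are available, then almost every path has nowhere to end except in a cascade.

Their theorem gives no information once infinitely many orbits of each parity are present. Conjecture~1 of \cite{SY} asserts that the conclusion survives if the fraction of period-$p$ orbits having one given unstable dimension tends to $1$. In this paper we determine how far the hypothesis can be weakened.

{\bf Infinitely many cascades or none.} Our main result, Theorem~\ref{t:dich}, says exactly which pairs of hyperbolic maps of finite type force cascades, when extra contracting directions are allowed. Both maps may be chaotic. The answer does not depend on the proportions of orbits of different unstable dimensions. For instance, a horseshoe cannot be created without cascades, but it can be if two further horseshoes of arbitrarily small entropy are created with it (Theorem~\ref{t:counter}). This disproves the conjecture. The few orbits of minority type absorb all the paths, because a path may double several times and end at a period where minority orbits are plentiful.

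{\bf How many doublings remain.} Suppose that the orbits of the two parities grow at exponential rates $h_+>h_-$. Then exponentially many paths must double at least $\log_2(h_+/h_-)$ times (Theorem~\ref{t:lower}), and no larger number is forced in general (Theorem~\ref{t:sharp}).

{\bf Earlier work.} Topological proofs that cascades exist go back to Yorke and Alligood \cite{YA} and Franks \cite{Fr}. The path method we use is developed in \cite{galore,SY}, and the index theory behind \cite{SY} is in \cite{JSY}. Planar maps are treated in \cite{letter,planar}; for more recent work in dimension two see \cite{CPT,IS}. The existence theorems in this literature give sufficient conditions, and we know of no converse. Our lower bound is a short refinement of their counting argument. The main new ingredient is a way to build smooth families in which the paths of all periods are prescribed simultaneously. It borrows tools from symbolic dynamics and the theory of computation, which are credited where they are used.

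{\bf Outline.} Section~\ref{s:def} contains the definitions. In Section~\ref{s:res} we state the four theorems and prove the parts that force doublings. Section~\ref{s:local} introduces the local families from which our examples are assembled. In Sections~\ref{s:zeta} and~\ref{s:prog} we use them to connect two horseshoes along a prescribed matching of their orbits. Section~\ref{s:end} completes the proofs, and Section~\ref{s:disc} discusses what remains open.

\section{Definitions}\label{s:def}

A {\bf family} is a $C^\infty$ map $F:[\mu_1,\mu_2]\times\mathfrak M\to\mathfrak M$, where $\mathfrak M$ is a manifold. Period always means least period. The {\bf odd part} of $2^jm$, with $m$ odd, is $m$, and the odd part of an orbit is that of its period.

The {\bf unstable dimension} $u$ of a periodic orbit is its number of eigenvalues outside the unit circle. The orbit is a {\bf flip} orbit if $-1$ is not an eigenvalue and the number of eigenvalues in $(-\infty,-1)$ is odd. Otherwise it is {\bf regular}. A family is {\bf generic} if each nonhyperbolic periodic orbit is a standard saddle-node, a standard period doubling, or a standard Hopf bifurcation whose eigenvalues are not roots of unity.

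A {\bf path} is a maximal curve of regular periodic orbits. A {\bf cascade} is an end of a path along which there are infinitely many doublings and the period tends to infinity. The {\bf depth} of a path is $\log_2$ of the ratio between the supremum and the minimum of its periods.

\head{List of Assumptions.} We keep the labels of \cite{SY}.
\begin{itemize}
\item[($A_0$)] $F$ is generic.
\item[($A_1$)] The periodic points of $F$ lie in a compact set.
\item[($A_2$)] The periodic orbits at $\mu_1$ and $\mu_2$ are hyperbolic.
\item[($A_3$)] There are finitely many periodic orbits at $\mu_1$.
\item[($A_4$)] The periodic orbits at $\mu_2$ have a positive upper exponential growth rate, and all but finitely many have the same unstable dimension.
\end{itemize}
The main theorem of \cite{SY} is that ($A_0$--$A_4$) imply infinitely many cascades.

\head{Signs.} A {\bf boundary orbit} is a periodic orbit at $\mu_1$ or $\mu_2$. Its {\bf sign} is $(-1)^u$ at $\mu_2$ and $-(-1)^u$ at $\mu_1$. We use the following facts from \cite[Proposition~1, Theorem~1]{galore} and \cite[Sections~3 and~4]{SY}.

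\begin{proposition}[Sander and Yorke]\label{p:SY}
Generic families are dense in the uniform $C^1$ topology. Under $(A_0$--$A_2)$, every regular orbit lies on exactly one path, which is a closed loop or an arc. The period along a path changes only at period-doubling bifurcations, by a factor of $2$. Each end of an arc is a boundary orbit or a cascade. If both ends are boundary orbits, they have opposite signs.
\end{proposition}

Let $a_n^\pm$ and $b_n^\pm$ be the numbers of regular and flip boundary orbits of period $n$ and sign $\pm$. A quantity with a non-integer index is zero. Put
\[
t_n^\pm=a_n^\pm+b_n^\pm,\qquad
s_n^\pm=a_n^\pm+a_{n/2}^\pm+a_{n/4}^\pm+\cdots,\qquad
h_\pm=\limsup_{n\to\infty}\frac{\log(1+t_n^\pm)}n,
\]
and write $a_n=a_n^+-a_n^-$ and $b_n=b_n^+-b_n^-$.

As a fixed point of the $n$th iterate, a hyperbolic point of period $p$ has index $(-1)^u$ if it is regular and $(-1)^{u+n/p}$ if it is flip. The index sums at the two ends therefore differ by
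\[
\sum_{p\mid n}p\,\bigl(a_p+(-1)^{n/p}b_p\bigr)=\sum_{p\mid n}p\,(a_p-b_p+b_{p/2}).
\]
Under ($A_1$) and ($A_2$) this vanishes by homotopy invariance; compare \cite{Fr,JSY}. By induction on $n$,
\begin{equation}\label{e:bal}
a_n=b_n-b_{n/2},\qquad\text{and hence}\qquad s_n^+-s_n^-=b_n .
\end{equation}
We call two maps {\bf balanced} if their orbits satisfy \eqref{e:bal} for all $n$. Only balanced maps can be the ends of a family satisfying ($A_1$) and ($A_2$).

\head{Maps of finite type.} By a {\bf shift} we mean a two-sided subshift of finite type, possibly empty, with dense periodic points. We write $\sigma$ for the shift map and $\Per X$ for the set of periodic orbits of $X$. See \cite{LM} for symbolic dynamics and \cite{Ru} for hyperbolic sets of noninvertible maps.

Let $f:\R^d\to\R^d$ be smooth. A compact set $\Lambda=f(\Lambda)$ is a {\bf Markov set} if
\begin{itemize}
\item[(i)] it is uniformly hyperbolic, and every full (two-sided) orbit in some neighborhood of $\Lambda$ lies in $\Lambda$;
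\item[(ii)] for some finite partition of $\Lambda$ into closed sets, taking itineraries is a bijection from the full orbits in $\Lambda$ onto a shift $X$.
\end{itemize}
We say that $X$ {\bf codes} $\Lambda$. The irreducible components of $X$ give the {\bf basic sets} of $\Lambda$. Each has an unstable dimension, an entropy, and a {\bf period}, the greatest common divisor of the periods of its orbits.

The map $f$ is of {\bf finite type} if the closure of its periodic points is a Markov set. For a diffeomorphism this holds when that closure is a compact, totally disconnected, isolated hyperbolic set. We write $f\times0$ for the map $(x,z)\mapsto(f(x),0)$ of $\R^d\times\R^N$. Passing to $f\times0$ does not change the periodic orbits, their unstable dimensions, or which of them are flip.

\section{Which chaos implies cascades}\label{s:res}

The first theorem holds on any manifold. Here and below the two signs may be interchanged.

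\begin{theorem}[Forced doublings]\label{t:lower}
Assume $(A_0$--$A_2)$.
\begin{itemize}
\item[(a)] For odd $m$, let $P_m^\pm\le\infty$ be the number of regular boundary orbits with sign $\pm$ and odd part $m$. Unless both numbers are infinite, at least $|P_m^+-P_m^-|$ of these orbits are connected to distinct cascades.
\item[(b)] Let $k\ge0$ be an integer and let $2^kh_-<c<h_+$. For infinitely many $n$, at least $e^{cn}/4$ distinct paths contain orbits of all the periods $n,2n,\dots,2^{k+1}n$.
\end{itemize}
\end{theorem}

The next theorem shows that for maps of finite type, (a) is the only mechanism that forces cascades. A basic set carries the sign of its orbits.

\begin{theorem}[Infinitely many cascades or none]\label{t:dich}
Let $f_1,f_2:\R^d\to\R^d$ be balanced maps of finite type. The following are equivalent.
\begin{itemize}
\item[(B1)] For some $N$, some family from $f_1\times0$ to $f_2\times0$ satisfies $(A_0$--$A_2)$ and has no cascade.
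\item[(B2)] For some $N$, some such family satisfies $(A_0$--$A_2)$ and has finitely many cascades.
\item[(B3)] $P_m^+=P_m^-$ for every odd $m$.
\item[(B4)] For every infinite basic set of $f_1$ or $f_2$, the odd part of its period is divisible by the odd part of the period of an infinite basic set of the opposite sign.
\end{itemize}
\end{theorem}

\begin{theorem}[Sharpness]\label{t:sharp}
Let $f_1,f_2$ be balanced maps of finite type whose infinite basic sets are mixing. If $h_-\le h_+<2^kh_-$ for an integer $k$, then (B1) holds for a family in which all but finitely many paths have depth at most $k$.
\end{theorem}

When $2^{k-1}h_-<h_+<2^kh_-$, Theorems~\ref{t:lower} and~\ref{t:sharp} together show that the depth forced on infinitely many paths is exactly $k$.

\begin{theorem}[Robust chaos without cascades]\label{t:counter}
Let $0<\gamma<\log2$. On some Euclidean space there is a nonempty set of families, open in the uniform $C^1$ topology, with the following properties. Every member satisfies $(A_1)$ and $(A_2)$ and has no periodic orbit at $\mu_1$. At $\mu_2$ its $p$th iterate has at least $2^p$ fixed points, and the fraction of period-$p$ orbits with unstable dimension different from $1$ is $O(e^{\gamma p}2^{-p})$. The generic members, which are dense, have no cascades.
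\end{theorem}

These generic members satisfy all the hypotheses of Conjecture~1 of \cite{SY} and violate its conclusion.

\begin{example}
Let $f_1$ be the map $\mu-x^2$ with a superstable orbit of period three, and let $f_2=3-x^2$. Then $h_-=\log\frac{1+\sqrt5}2$ and $h_+=\log2<2h_-$. The quadratic family passes through infinitely many cascades between these maps. Nevertheless $f_1\times0$ and $f_2\times0$ can be joined with no cascade, and with all but finitely many paths of depth at most $1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
The odd part is constant along a path, so (a) follows from Proposition~\ref{p:SY}. For (b), equation \eqref{e:bal} gives
\[
2a_n^+=t_n^++a_n^--b_n^--b_{n/2}^++b_{n/2}^-\ \ge\ t_n^+-t_{n/2}^+-t_n^- .
\]
The sequence $e^{-cn}t_n^+$ is unbounded. Take a large $n$ at which it reaches a new maximum. Then $t_n^+\ge e^{cn}$ and $t_{n/2}^+\le e^{-cn/2}t_n^+$, while $t_n^-=o(e^{cn})$. Hence $a_n^+\ge e^{cn}/3$.

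These positive orbits lie on distinct paths. If such a path never reaches period $2^{k+1}n$, it ends at a negative boundary orbit of period at most $2^kn$. There are $o(e^{cn})$ of those, since $2^kh_-<c$.
\end{proof}

Under ($A_3$) and ($A_4$), one sign occurs finitely often, and this proof gives infinitely many regular orbits of the other sign. Summing (a) over $m$ recovers the theorem of \cite{SY}.

\begin{lemma}\label{l:count}
An infinite basic set with period $q$ and entropy $h$ has at least $c\,e^{hn}/n$ regular orbits of period $n$, for some $c>0$ and all large multiples $n$ of $2q$.
\end{lemma}

\begin{proof}
The coding shift is totally disconnected, so the unstable bundle over it can be oriented. Let $\epsilon=\pm1$ record whether $Df$ preserves this orientation. An orbit is regular exactly when the product of $\epsilon$ along it is $1$. Present the shift by a graph in which $\epsilon$ depends only on the current edge. A given vertex has at least $c'e^{hn/2}$ loops of length $n/2$, and at least half of them have the same product. Concatenating two of those gives a loop with product $1$. Since $h>0$, the $O(ne^{hn/2})$ loops of smaller period are negligible.
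\end{proof}

\begin{proof}[Proof that (B1) $\Rightarrow$ (B2) $\Rightarrow$ (B4) $\Rightarrow$ (B3)]
The first implication is trivial. By Lemma~\ref{l:count}, $P_m^\pm=\infty$ exactly when the odd part of the period of some infinite basic set of sign $\pm$ divides $m$. If (B4) fails, exactly one of $P_m^\pm$ is infinite for some $m$, and Theorem~\ref{t:lower}(a) excludes (B2).

If (B4) holds, then for each $m$ either both numbers are infinite or only finitely many boundary orbits have odd part $m$. In the second case $b_{2^jm}=0$ for large $j$, and \eqref{e:bal} gives $P_m^+=P_m^-$.
\end{proof}

The remaining assertions require a construction, which occupies the next four sections.

\section{Local families}\label{s:local}

\noindent{\bf Blocks.} A {\bf block} $A=(f,\Lambda)$ is a Markov set together with the germ of $f$ along it. We identify it with $(f\times0,\Lambda\times\{0\})$, so that finitely many blocks can be placed in a common space. A map given only near a compact set is extended smoothly in any way. The sign of an orbit of a block is $(-1)^u$, and the block is {\bf flip-free} if it has no flip orbits.

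The block $SA$ is the map $(x,y)\mapsto(f(x),2y)$ along $\Lambda\times\{0\}$. It has the same regular and flip orbits as $A$, with opposite signs. The union $A_1\sqcup\dots\sqcup A_k$ is the map $(x,z)\mapsto(f_i(x),z_i)$ near $\Lambda_i\times\{z_i\}$, for distinct points $z_i\in\R^2$.

\head{Steps and chains.} Consider a family $f_\mu$, $0\le\mu\le1$, and a compact set $\cN\subset[0,1]\times\R^D$. Its {\bf recurrent set} $R$ consists of the limits of sequences $(\mu_k,x_k)$, where $x_k$ lies on a periodic $\delta_k$-pseudo-orbit of $f_{\mu_k}$ inside $\cN$ and $\delta_k\to0$. Each point of $R$ lies on a full orbit in $\cN$. We have a {\bf step} from $A$ to $B$ if $R$ lies in the interior of $\cN$ relative to $[0,1]\times\R^D$, and its slices at $\mu=0$ and $\mu=1$ are the blocks $A$ and $B$. A {\bf chain} is a finite sequence of steps, each starting where the previous one ends. Chains can be reversed, and they can be run side by side in a union.

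A {\bf perturbation} of a step is a generic family that is $C^1$ close to $f_\mu\times0$ on a small fixed neighborhood of $R\times\{0\}$. A smooth nondecreasing change of parameter is allowed first. We consider only the periodic orbits in that neighborhood, and Proposition~\ref{p:SY} applies to them. At each end they are the continuations of the orbits of a block, so we name them by their codes. This lets us follow a path from one step to the next.

{\em Every statement about the paths of a chain refers to all sufficiently small perturbations of its steps.} A chain is {\bf quiet} if it has no period doubling. It is {\bf transparent} if it is quiet and joins each regular orbit to the orbit with the same code at the other end.

A {\bf deformation} is a family along which a Markov set is continued hyperbolically. Isolating neighborhoods persist, so a deformation can be cut into steps, and it is transparent. Reordering coordinates and regrouping or reordering a union are achieved by deformations, and we do these without comment.

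\begin{lemma}[From chains to families]\label{l:global}
Given a chain from $A$ to $B$, there is a family $G$ on a Euclidean space with the following property. Every family $G'$ uniformly $C^1$ close to $G$ satisfies $(A_1)$ and $(A_2)$, and its boundary orbits are the continuations of those of $A$ and $B$. If $G'$ is generic, its paths are those of a perturbation of the chain.

If $A$ and $B$ are the closures of the periodic points of maps $f_1$ and $f_2$, there is also a family from $f_1\times0$ to $f_2\times0$ that satisfies $(A_0$--$A_2)$ and has such paths.
\end{lemma}

\begin{proof}
For each step choose a smooth function $\rho_\mu(x)\in[0,3]$ equal to $0$ near $R$ and to $3$ outside $\cN$. Where two steps meet, their maps agree on a small neighborhood $U$ of the common Markov set. Choose $\rho_*$ with values in $[0,3]$, equal to $0$ near that set and to $3$ outside $U$. Insert three linear interpolations: from the old $\rho$ to $\rho_*$, from the old map to the new map, and from $\rho_*$ to the new $\rho$. Slowing the parameter at the seams gives smooth $f_\mu$ and $\rho_\mu$.

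Let $\psi$ and $\beta$ be smooth nondecreasing functions vanishing on $(-\infty,\frac14]$. We require $\psi(z)<z$ on $(0,1)$, $\psi(z)=2z-1$ for $z\ge\frac34$, and $\beta(z)=1$ for $z\ge\frac12$. Put
\[
G(\mu,x,z_1,z_2)=\bigl(f_\mu(x),\ \psi(z_1)+\rho_\mu(x),\ \beta(z_1)(z_2+1)\bigr).
\]
Consider a periodic orbit of a family within a small $\delta$ of $G$. It never meets $\{\rho=3\}$, because $z_1$ would increase forever afterward. Its $x$-component is thus a periodic $\delta$-pseudo-orbit in $\cN$, and so it stays near $R$, where $\rho=0$. Then $z_1$ is a periodic $\delta$-pseudo-orbit of $\psi$, and it stays near $0$ or near $1$. The second case is impossible, since $z_2$ would increase at every iterate. Hence the orbit stays near $R\times\{0\}$, where $G=f_\mu\times0$. Over the inserted intervals all periodic orbits are hyperbolic. This proves the first part.

For the second part, begin and end the chain with constant steps given by the global maps $f_i\times0$. Perturb $G$ to a generic family, and cut the perturbation off over these two steps, where there are no bifurcations. At each end now append two homotopies. First scale $\rho$ down to $0$. Then replace the map $g(z)=(\psi(z_1),\beta(z_1)(z_2+1))$ by $g(\lambda z)/\lambda$, with $\lambda$ going from $1$ to $0$. This is smooth and ends at the zero map, because $g$ vanishes near the origin. The periodic points of $f_i\times0$ lie where $\rho=0$, and the origin is the only periodic point of $g$. So neither homotopy changes the periodic orbits or their eigenvalues.
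\end{proof}

\head{One central direction.} In each nonhyperbolic step below, the derivative along $R$ is block triangular. One diagonal block is a scalar $\partial y'/\partial y$ of absolute value $1+O(\eta)$, and the other blocks are hyperbolic with rates independent of $\eta$. For small $\eta$ there is a dominated splitting with a one-dimensional center, and its cone fields persist under perturbation. This has the following consequence.
\begin{itemize}
\item[(C)] Only the central eigenvalue of a periodic orbit can lie on the unit circle. It is real, and its sign is that of the product of $\partial y'/\partial y$ along the orbit.
\end{itemize}
In particular the step is quiet if $\partial y'/\partial y>0$. Each of these steps is a skew product over a fixed block. The itinerary of the base coordinate is locally constant along a path, and hence constant.

\begin{lemma}[Folds]\label{l:fold}
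There is a quiet chain from the empty block to $A\sqcup SA$ that joins the two copies of each regular orbit.
\end{lemma}

\begin{proof}
Use $(x,y)\mapsto(f(x),\,y+\eta(y^2+1-2\mu))$ on $|y|\le2$. The recurrent set lies in $|y|\le1$. It is empty at $\mu=0$. At $\mu=1$ it is $\Lambda\times\{-1,1\}$, which deforms to $A\sqcup SA$. The step is quiet by (C), and each itinerary belongs to just two boundary orbits.
\end{proof}

\head{Standard blocks.} Let $X$ be a shift on the symbols $1,\dots,J$, and let $K\ge10J$. For $\xi_1$ within $\frac13$ of a symbol $c$ and $|\xi_2|<\frac12$, put
\[
H(\xi_1,\xi_2)=\bigl(K(\xi_1-c),\ (\xi_2+c)/K\bigr).
\]
This map is injective. The point with itinerary $(c_i)$ has coordinates $\xi_1=\sum_{i\ge0}c_iK^{-i}$ and $\xi_2=\sum_{i\ge1}c_{-i}K^{-i}$. We thereby regard $X$ as a Markov set of $H$, and call this block $H_X$. For a locally constant $\epsilon:X\to\{\pm1\}$, let $M(X,\epsilon)$ be the block $(\xi,y)\mapsto(H\xi,\,2\epsilon(\xi)y)$ along $X\times\{0\}$. Put $X^+=M(X,1)$ and $X^-=SX^+$.

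\begin{lemma}[Standard form]\label{l:std}
Let $A$ be coded by $X$ and have constant unstable dimension $u$. For some $\epsilon$ there is a transparent chain from $A$ to $M(X,\epsilon)$ if $u$ is even, and to $SM(X,\epsilon)$ if $u$ is odd. If $A$ is flip-free, we may take $\epsilon=1$.
\end{lemma}

\begin{proof}
For any block $B$, creating $SB\sqcup S^2B$ and then cancelling $B\sqcup SB$ is a transparent chain from $B$ to $S^2B$. It is therefore enough to deform $S^2A$ to $S^uM(X,\epsilon)$. Write $SA=(f,\Lambda)$, adding a stable direction if there is none. Extend the symbol $c(x)$ to a locally constant function near $\Lambda$, and consider
\[
(x,\xi_1,\xi_2)\mapsto\bigl(f(x),\ K(\xi_1-\tau c(x)),\ (\xi_2+\tau c(x))/K\bigr),\qquad 0\le\tau\le1 .
\]
Exactly one bounded full orbit lies over each full orbit in $\Lambda$, so this is a deformation. At $\tau=0$ it deforms to $S^2A$. At $\tau=1$ the map equals $f\times H$ near its invariant set $\{(\pi\xi,\xi):\xi\in X\}$, where $\pi:X\to\Lambda$ is the coding map.

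Now regard $\xi$ as the base and $x$ as the fiber. Vector bundles over $X$ are trivial. Using an adapted metric, choose a continuous frame $E(\xi)$ of positive determinant such that
\[
E(H\xi)^{-1}Df(\pi\xi)E(\xi)=\operatorname{diag}(U(\xi),V(\xi)),\qquad \|U^{-1}\|,\|V\|\le\lambda<1 .
\]
If $A$ is flip-free, the product of $\operatorname{sign}\det U$ is $1$ on every periodic orbit. This locally constant function is then a coboundary, and we can choose the frame so that $\det U>0$.

Approximate $\pi,E,U,V$ by locally constant functions $\pi',E',U',V'$. The change of coordinates $x=\pi'(\xi)+E'(\xi)\zeta$ consists of finitely many orientation-preserving affine maps, so it is achieved by a deformation. Let $f_\xi(\zeta)$ be the new fiber map. Given $\kappa>0$, we can choose first $r$ and then the approximations so that
\[
|f_\xi(0)|\le\kappa r,\qquad \|Df_\xi(\zeta)-\operatorname{diag}(U',V')\|\le\kappa\quad\text{for }|\zeta|\le r,
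\]
and so that the invariant set lies in $|\zeta|<r$. The two estimates hold along the straight homotopy from $f_\xi$ to $\operatorname{diag}(U',V')$. For small $\kappa$, the contraction principle gives exactly one full orbit in $|\zeta|\le r$ over each $\xi\in X$. These orbits lie in $|\zeta|\le r/2$ and are uniformly hyperbolic, so this homotopy is a deformation.

Finally shrink $V'$ to $0$, and move each $U'$ through expanding matrices to $\operatorname{diag}(2\epsilon,2,\dots,2)$, where $\epsilon=\operatorname{sign}\det U'$.
\end{proof}

The next chain is the only one in our construction that has period doublings.

\begin{lemma}[One doubling]\label{l:double}
From any block $A$ there is a chain to a block $X^+\sqcup Y^-$, all of whose paths have depth at most $1$. The orbits of $X^+\sqcup Y^-$, which we call {\bf ports}, arise as follows from the orbits $w$ of $A$. Let $w$ have period $n$ and sign $s$.
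\begin{itemize}
\item[(i)] If $w$ is flip, it has a {\bf lower port} of period $n$ and sign $-s$, and an {\bf upper port} of period $2n$ and sign $s$. A path joins these two ports.
\item[(ii)] If $w$ is regular, it has a port $w^0$ of sign $-s$ and ports $w',w''$ of sign $s$. Two paths of constant period $n$ join $w,w^0,w',w''$ in pairs.
\end{itemize}
The code of a port is the code of $w$, with at most one extra bit per symbol.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:std} it is enough to treat $M(Z,\epsilon)$; the extra expanding direction of $SM(Z,\epsilon)$ changes only the signs. Use
\[
(\xi,y)\mapsto\bigl(H\xi,\ \epsilon(\xi)\,[\,y+\eta y(y^2+1-2\mu)\,]\bigr),\qquad |y|\le2 .
\]
The recurrent set lies in $|y|\le1$. At $\mu=0$ it is $Z\times\{0\}$, a deformation of $M(Z,\epsilon)$. At $\mu=1$ it consists of $Z\times\{0\}$, where $y$ contracts, and $Z\times\{\pm1\}$, where $y$ expands. Both are flip-free, the second because the product of $\epsilon$ along any of its periodic orbits is $1$. Put them in standard form. Their orbits are the listed ports.

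By (C), an orbit with itinerary $w$ and period $kn$ can double only if $w$ is flip and $k$ is odd. So every path has depth at most $1$, and the regular boundary orbits with itinerary $w$ are joined in pairs. There are two of them in case (i) and four in case (ii).
\end{proof}

For the next two lemmas fix a smooth odd function $\phi$ with $\phi'(0)>0$, $\phi>0$ on $(0,1)$, and $\phi(y)=1-y$ for $y\ge\frac12$. Put
\[
g(y)=y+\eta\phi(y).
\]
This increasing diffeomorphism has sinks at $\pm1$ and a source at $0$.

\begin{lemma}[Exchange]\label{l:ex}
Let $X\subset\Sigma$ be shifts. There is a quiet chain from $\Sigma^+\sqcup X^+$ to itself that exchanges the two copies of each orbit of $X$ and fixes every other orbit.
\end{lemma}

\begin{proof}
Since $X$ has finite type, there is a locally constant $P:\Sigma\to\{0,1\}$ such that $X$ consists of the orbits on which $P$ vanishes. Over the block $\Sigma^+$ use the fiber maps
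\[
y\mapsto(1-\mu)\bigl(g(y)+3P\bigr)+\mu\bigl(y-\eta(1+y)\bigr),\qquad |y|\le2+3/\eta .
\]
Bounded full orbits satisfy $-1\le y\le1+3/\eta$. At $\mu=0$, a periodic pseudo-orbit that meets $P=1$ stays in $y\ge1-o(1)$, where the fibers contract. One that avoids $P=1$ stays near a fixed point of $g$. So the initial block consists of a copy of $\Sigma^+$ in $y\ge1$, a copy of $X^-$ at $y=0$, and a copy of $X^+$ at $y=-1$. The final block is $\Sigma^+$.

The step is quiet by (C). An itinerary outside $X$ has just two boundary orbits, and they are joined. For an itinerary in $X$, the orbit at $y=-1$ is uniformly hyperbolic for all $\mu$, so its path crosses the step. The orbits at $y=1$ and $y=0$ must then be joined to each other.

Now start from $\Sigma^+\sqcup X^+$ and create a new pair $X^+\sqcup X^-$. Apply this step to $\Sigma^+$, to $X^-$, and to the old copy of $X^+$. The resulting chain has the stated paths.
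\end{proof}

\section{Equal orbit counts give a quiet chain}\label{s:zeta}

Flip-free blocks, up to quiet chains, form an abelian group under $\sqcup$, in which $SA$ is the inverse of $A$. Write $[X]$ for the class of $X^+$. By Lemma~\ref{l:std}, it depends only on the conjugacy class of $X$, and a flip-free block coded by $X$ with unstable dimension $u$ has class $(-1)^u[X]$.

\begin{proposition}\label{p:zeta}
If two shifts $X$ and $Y$ have the same number of orbits of each period, then $[X]=[Y]$.
\end{proposition}

For a finite directed graph $\Gamma$, let $[\Gamma]$ be the class of the closure of its periodic paths. If $\Gamma$ has a distinguished vertex $v$, its {\bf root}, put
\[
\Delta(\Gamma)=[\Gamma]-[\Gamma\setminus v].
\]
A {\bf right covering} $\Gamma'\to\Gamma$ is a graph homomorphism that is bijective on the edges leaving each vertex, and for which the preimage of the root is exactly the root. A {\bf left covering} is defined in the same way using entering edges.

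\begin{lemma}\label{l:cover}
If $\Gamma'\to\Gamma$ is a right or left covering, then $\Delta(\Gamma')=\Delta(\Gamma)$.
\end{lemma}

\begin{proof}
Take first a right covering. We construct a step that tracks a vertex of $\Gamma'$ while $y$ is high and forgets it while $y$ is low.

Number the vertices of $\Gamma'$ by $0,\dots,J$, with root $0$. For an edge $e$ of $\Gamma$, call a vertex {\bf valid} if it lies over the initial vertex of $e$. Choose a smooth $\lambda_e:\R\to[0,J]$ that, within $\frac13$ of each valid vertex, equals the endpoint of the lift of $e$ from that vertex. If $e$ ends at the root, take $\lambda_e\equiv0$ and $P(e)=1$. Otherwise take $P(e)=0$.

Choose $g(-\frac12)<y_1<y_2<-\frac12$ and a smooth $\chi:\R\to[0,1]$ equal to $0$ for $y\le y_2$ and to $1$ for $y\ge-\frac12$. Let $\xi$ range over an isolating neighborhood for $H$ of the shift of $\Gamma$, and let $e$ be its current edge. For small $\kappa>0$ define
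\[
f_\mu(\xi,y,\ell,m)=\bigl(H\xi,\ \ g(y)+(3-6\mu)P(e),\ \ \chi(y)\lambda_e(\ell)-\kappa m,\ \ \kappa\ell\bigr).
\]
Let $\cN$ be given by $|y|\le2+3/\eta$, $|\ell|\le J+1$, $|m|\le1$, and the condition
\begin{equation}\label{e:valid}
y\le y_1\quad\text{or}\quad \ell\text{ is within }\tfrac14\text{ of a valid vertex.}
\end{equation}
A full orbit in $\cN$ satisfies the three bounds strictly. If one of its points has $y\ge y_1$, then the preceding point has $P=1$ or $y>-\frac12$. In both cases $\ell$ is within $\kappa$ of a valid vertex. So $R$ lies in the interior of $\cN$.

By \eqref{e:valid}, $\chi\lambda_e'=0$ on $\cN$. The derivative is therefore block triangular, with diagonal blocks $DH$, $g'(y)>0$, and $\kappa$ times a rotation. By (C) the step is quiet.

The end blocks split into three parts as in the proof of Lemma~\ref{l:ex}. On the parts with $y\ge0$ we have $\chi=1$, and $e$ together with the vertex nearest to $\ell$ is an edge of $\Gamma'$. On the parts with $y\le-1$ we have $\ell=m=0$. Within each part the itinerary determines the full orbit, so the parts are coded by the following graphs:
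\[
\begin{array}{c|ccc}
 & y\ge1 & y=0 & y\le-1\\ \hline
\mu=0 & \Gamma' & \Gamma'\setminus v & \Gamma\setminus v\\
\mu=1 & \Gamma'\setminus v & \Gamma'\setminus v & \Gamma
\end{array}
\]
All are flip-free, with unstable dimension $1$ in the outer columns and $2$ in the middle one. Hence $[\Gamma']+[\Gamma\setminus v]=[\Gamma'\setminus v]+[\Gamma]$, as required.

For a left covering, reverse all edges and construct $f_\mu$ as above. On $\cN$ it is injective and has positive Jacobian determinant. The inverse maps, on the image of $\cN$, form a step with the same recurrent set, and it is quiet by (C). Its end blocks are flip-free, have unstable dimensions $4,3,4$, and are coded by the original graphs. The same identity follows.
\end{proof}

The {\bf return series} $r(t)$ of a rooted graph counts, by length, the paths from $v$ to $v$ that do not meet $v$ in between. Identifying graphs with their adjacency matrices, we have
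\begin{equation}\label{e:det}
1-r(t)=\det(I-t\Gamma)\big/\det\bigl(I-t(\Gamma\setminus v)\bigr).
\end{equation}
The return series are exactly the $\mathbb N$-rational series without constant term. The algebra in the next proof is due to B\'eal, Lombardy and Sakarovitch \cite{BLS}, and its second half goes back to Parry \cite{Pa}.

\begin{lemma}\label{l:series}
The class $\Delta(\Gamma)$ depends only on the return series $r$. Denote it by $\langle r\rangle$. For any return series $r$ and $r'$,
\[
\langle r+r'\rangle=\langle r\rangle+\langle r'/(1-r)\rangle .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_1$ and $\Gamma_2$ have the same return series. With the root listed first, write
\[
\Gamma_i=\begin{pmatrix}\alpha&I_i\\T_i&E_i\end{pmatrix}.
\]
Consider the pairs $(x_1,x_2)$ of nonnegative integer row vectors with $x_1E_1^kT_1=x_2E_2^kT_2$ for all $k\ge0$. They are the lattice points of a rational cone, so by Gordan's lemma they form a finitely generated monoid. It contains $(I_1,I_2)$ and is preserved by $(E_1,E_2)$. Let the rows of $(V_1,V_2)$ generate it. Then there are nonnegative integer matrices $I_0,E_0,T_0$ with $I_0V_i=I_i$, $E_0V_i=V_iE_i$ and $T_0=V_iT_i$ for $i=1,2$. Together with $\alpha$ they define a rooted graph $\Gamma_0$ with
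\[
\Gamma_0W_i=W_i\Gamma_i,\qquad W_i=\operatorname{diag}(1,V_i).
\]

Regard $W_i$ as a set of arrows from the vertices of $\Gamma_0$ to those of $\Gamma_i$. The last equation lets us match each path consisting of an edge of $\Gamma_0$ followed by an arrow with a path, having the same endpoints, consisting of an arrow followed by an edge of $\Gamma_i$. Each matched pair is a square. Form the graph whose vertices are the arrows and whose edges are the squares. It is a right covering of $\Gamma_i$ and a left covering of $\Gamma_0$, since exactly one arrow meets either root. Lemma~\ref{l:cover} gives $\Delta(\Gamma_1)=\Delta(\Gamma_0)=\Delta(\Gamma_2)$.

For the identity, glue graphs $\Gamma$ and $\Gamma'$ with series $r$ and $r'$ at their roots, and call the result $\Omega$. Then
\[
\langle r+r'\rangle=[\Omega]-[\Gamma\setminus v]-[\Gamma'\setminus v].
\]
Split the root in two, with one copy keeping the outgoing edges of $\Gamma$ and the other those of $\Gamma'$, and duplicate the incoming edges. This out-splitting is a conjugacy. The return series at the second copy is $r'/(1-r)$, and deleting that copy leaves the periodic paths of $\Gamma$ and of $\Gamma'\setminus v$. So
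\[
\langle r'/(1-r)\rangle=[\Omega]-[\Gamma]-[\Gamma'\setminus v].
\]
Subtracting gives the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:zeta}]
Present $X$ by a graph $\Gamma$ and delete its vertices one at a time. This gives return series $r_1,\dots,r_k$ with $[X]=\sum\langle r_j\rangle$. By \eqref{e:det}, $\prod(1-r_j)=\det(I-t\Gamma)$. For a large integer $L$ define
\[
p_0=\frac{Lt}{1-Lt},\qquad 1-p_j=\frac{1-p_{j-1}}{1-r_j}.
\]
The series $p_{j-1}-r_j$ has no constant term. It has the form $\alpha(t)+\beta(t)/(1-Lt)$, where $\alpha$ and $\beta$ are rational series with integer coefficients that do not depend on $L$, and $\beta(0)=1$. For large $L$ its coefficient of $t^n$ is $L^n(1+O(1/L))$, uniformly in $n\ge1$, and $1/L$ is its only pole of least modulus.

By Soittola's theorem \cite{So}, a rational series with nonnegative integer coefficients and a unique pole of least modulus is $\mathbb N$-rational. So Lemma~\ref{l:series} applies with $r=r_j$ and $r'=p_{j-1}-r_j$. It gives $\langle p_{j-1}\rangle=\langle r_j\rangle+\langle p_j\rangle$, and summing over $j$ gives
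\[
[X]=\langle p_0\rangle-\Bigl\langle1-\frac{1-p_0}{\det(I-t\Gamma)}\Bigr\rangle .
\]
The determinant is the reciprocal of the zeta function of $X$, so it depends only on the orbit counts. Use the same $L$ for $X$ and $Y$.
\end{proof}

\section{Prescribing the paths}\label{s:prog}

Proposition~\ref{p:zeta} does not say which orbit is joined to which. Call a bijection $\theta:\Per X\to\Per Y$ {\bf realizable} if some quiet chain from $X^+$ to $Y^+$ joins each $w$ to $\theta(w)$. The {\bf word} of an orbit of period $n$ is the lexicographically least of its $n$ blocks of length $n$. A function on words is {\bf computable in linear space} if a deterministic Turing machine computes it using $O(n)$ tape cells.

\begin{proposition}\label{p:real}
Every period-preserving bijection $\theta:\Per X\to\Per Y$ that is computable in linear space is realizable.
\end{proposition}

Compositions, inverses and disjoint unions of realizable maps are realizable. So are conjugacies, by Lemma~\ref{l:std}, and the exchanges of Lemma~\ref{l:ex}. We need two further operations.

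\head{Feedback.} Suppose $\theta:\Per(X\sqcup Z)\to\Per(Y\sqcup Z)$ is realizable. Then so is the map that applies $\theta$ to $w\in\Per X$ repeatedly, until the result lies in $Y$. To see this, create $Z^+\sqcup Z^-$, run the chain for $\theta$, and cancel $Z^+\sqcup Z^-$. A path that arrives in $Z^+$ travels back along $Z^-$ and enters the chain again. It leaves after finitely many passes, since each period has finitely many orbits. This is a geometric form of the involution principle of Garsia and Milne \cite{GM}.

\head{Tests.} Let $\Sigma=(\mathbb F_2^{\,r})^{\mathbb Z}$, whose $r$ binary components we call {\bf tracks}. Let $Z\subset\Sigma$ be the shift on which a given track is identically zero. Take two copies of $\Sigma$ and an auxiliary copy of $Z$. Exchange $Z$ with the first copy, then the second, then the first, and feed $Z$ back. This swaps the two copies of an orbit exactly when that track is zero. Composing with the unconditional swap does so exactly when the track is nonzero.

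\head{Programs.} A {\bf program} is a finite set of states joined by arrows, with an initial state and a halting state. No arrow leaves the halting state. Every other state has either one outgoing arrow, which applies an automorphism of $\Sigma$, or two outgoing arrows, chosen according to whether a specified track is zero. A {\bf configuration} is a state together with an element of $\Per\Sigma$.

Several arrows may enter a state, so a program need not be reversible, whereas following a path is. The next lemma overcomes this with the tree traversal of Sipser \cite{Si} and of Lange, McKenzie and Tapp \cite{LMT}.

\begin{lemma}\label{l:tour}
Let $Z\subset\Sigma$ be a shift and $\tau$ an involution of $\Per Z$. Suppose a program halts on every input in $\Per Z$, and inputs $w,w'$ reach the same final configuration exactly when $w'\in\{w,\tau w\}$. Then $\tau$ is realizable.
\end{lemma}

\begin{proof}
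Join each configuration to its successor. The components of this graph are finite, since the period is preserved. A component containing a halting configuration is a tree, consisting of all configurations that lead to it.

Let $Q$ be the set of tails and heads of the arrows. Define an involution $\iota$ of $Q\times\Per\Sigma$ as follows. If an arrow can be used on $w$ and produces $w'$, then $\iota$ swaps $(\text{its tail},w)$ with $(\text{its head},w')$. All other elements are fixed. This is a product of conjugacies and tests, so it is realizable. Let $\nu$ cyclically permute the elements of $Q$ attached to each state; this is a conjugacy. The permutation $\nu\iota$ walks around each tree, so the elements attached to the vertices of one tree form a single cycle.

Fix $q_0\in Q$ attached to the initial state. Exchange an external copy of $Z$ with $\{q_0\}\times Z$, apply $\nu\iota$, and feed $Q\times\Sigma$ back. This realizes the first return map of $\nu\iota$ to $\{q_0\}\times\Per Z$. The cycle through $(q_0,w)$ meets that set only at $w$ and $\tau w$, so the return map is $\tau$.
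\end{proof}

To run an ordinary computation we must first mark one site in each period, using only operations that commute with the shift. We do this with the commutator method of Barrington \cite{Ba} and of Ben-Or and Cleve \cite{BC}. Related methods have been used for automorphisms of shifts; see Salo \cite{Sa}.

\begin{lemma}\label{l:prog}
Let $Z$ be a shift, written in binary on the first tracks of $\Sigma$ with all other tracks zero. Let $\Theta$ be a length-preserving function on the words of $\Per Z$, computable in linear space. If there are enough tracks, some program halts on each $w\in\Per Z$, leaving only $\Theta(w)$, repeated periodically, with a mark at the start of each repetition.
\end{lemma}

\begin{proof}
We use two kinds of automorphism: shifting one track, and adding to one track a product of other tracks. The empty product is $1$. Let $w=(w_i)$ have period $n$. We first mark the sites at which the word of $w$ begins. If $w=\sigma w$, which can be tested, we mark every site. So assume $n\ge2$.

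A group of tracks holding $\sigma^jw$ serves as a counter with value $j$ modulo $n$. Shifting the group changes $j$ by $\pm1$. To test whether $j=0$, add $w$ to the group, test for zero, and add $w$ again. Finitely many such counters can simulate any machine that is given $n$ in unary and uses $O(\log n)$ bits of memory. This is the standard equivalence of logarithmic space with multihead automata \cite{Ha}.

The word of $w$ begins at site $i$ exactly when the following expression over $\mathbb F_2$ equals $1$:
\[
\Pi_i=\prod_{j=1}^{n-1}\ \sum_{k=0}^{n-1}\ [w_{i+k}<w_{i+j+k}]\prod_{l=0}^{k-1}[w_{i+l}=w_{i+j+l}].
\]
Each bracket is a fixed polynomial in the bits of two symbols. Arrange the sums and products as balanced binary trees. Then $\Pi$ is a formula of depth $O(\log n)$, the same at every site, whose leaves are constants or tracks of shifts of $w$.

Take three further tracks $R_1,R_2,R_3$. For a formula $\Psi$, let $T_{ab}(\Psi)$ be the operation $R_a\leftarrow R_a+\Psi R_b$, performed at every site. For distinct $a,b,c$ we have
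\[
T_{ab}(\Psi+\Psi')=T_{ab}(\Psi)T_{ab}(\Psi'),\qquad
T_{ab}(\Psi\Psi')=\bigl(T_{ac}(\Psi)T_{cb}(\Psi')\bigr)^2 .
\]
These rules reduce $T_{12}(\Pi)$ to operations at leaves. Each such operation is one automorphism, once a counter has been set to the required shift. The recursion stores a bounded number of bits per level, together with the indices $j,k,l$, so the counters can control it. Starting from $R_2=1$ and $R_1=R_3=0$, it leaves $\Pi$ on $R_1$.

There is now one mark per period. Use it as the end marker of a tape of length $n$, and use a copy of it as the head. The head moves by shifting its track. To read a bit, add the product of the head track and a tape track to an empty track, test that track, and add the product again. To change the bit, add the head track to the tape track. With enough tracks this simulates any linear-space machine. Let that machine compute $\Theta(w)$, erase everything else, and return its head to the mark. Adding the mark to the head track then removes the head.
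\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:real}]
Let $Z=X\sqcup Y$, with disjoint alphabets. Apply Lemma~\ref{l:prog} with $\Theta=\theta$ on $\Per X$ and $\Theta$ equal to the identity on $\Per Y$. By Lemma~\ref{l:tour}, the involution $\tau$ that swaps each $w\in\Per X$ with $\theta(w)$ is realizable.

By Proposition~\ref{p:zeta} there is a quiet chain $C$ from $X^+$ to $Y^+$. Start from $X^+\sqcup X^+$, apply $C$ to the second copy, and then apply $\tau$. Feed the resulting $X^+$ back into the second copy. This is a quiet chain from $X^+$ to $Y^+$. The path from $w$ passes once through $\tau$ and ends at $\theta(w)$. It never enters $C$, so we need not know how $C$ matches the orbits.
\end{proof}

\section{Chaos without cascades}\label{s:end}

The numbers $a_n^\pm,b_n^\pm,s_n^\pm$ make sense for a pair of blocks $A_1,A_2$, regarded as lying at $\mu_1$ and $\mu_2$. For each odd $m$ and each sign, list the regular orbits with odd part $m$ in order of period, and lexicographically within a period. An orbit of period $n$ and sign $\pm$ receives a {\bf number} in the interval $(s_{n/2}^\pm,s_n^\pm]$.

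\begin{proposition}\label{p:main}
Let $A_1,A_2$ be balanced blocks satisfying (B3). There is a chain from $A_1$ to $A_2$ with the following paths. For each odd part, the positive and negative regular orbits with the same number are joined by a path whose periods lie between theirs. Every other path has depth at most $1$.
\end{proposition}

\begin{proof}
Let $A=SA_1\sqcup A_2$. The signs of its orbits are their signs as boundary orbits. It suffices to find a chain with the stated paths from $A$ to the empty block. Indeed, running it backward beside $A_1$ leads to $A_1\sqcup SA_1\sqcup A_2$, and Lemma~\ref{l:fold} cancels the first two terms.

Apply Lemma~\ref{l:double} to $A$, arriving at $X^+\sqcup Y^-$. We match the ports by three rules.
\begin{enumerate}
\item For each regular $w$, match $w^0$ with $w'$, taken to be the lexicographically smaller of the two ports of its sign. However the four ends in Lemma~\ref{l:double}(ii) are paired, this connects $w$ to $w''$. Give $w''$ the number of $w$.
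\item For each $n$, pair the first $\min(b_n^+,b_n^-)$ positive flip orbits of period $n$ with the first equally many negative ones, in lexicographic order. Within each pair match the two lower ports, and match the two upper ports. This produces closed loops of depth $1$.
\item There remain $|b_n|$ flip orbits of period $n$, all with the sign of $b_n$. By \eqref{e:bal} we can number them lexicographically by the integers $j$ with
\[
\min(s_n^+,s_n^-)<j\le\max(s_n^+,s_n^-).
\]
Give each of their ports the number of its orbit. Now match the numbered ports that have the same period and the same number.
\end{enumerate}

To check the last rule, fix an odd part and a number $j$ that occurs for it. By (B3) there is both a positive and a negative regular orbit numbered $j$. Let their periods be $p$ and $q$, and suppose by symmetry that $p\le q$. A flip orbit of period $n$ is numbered $j$ exactly when one of $s_n^\pm$ is at least $j$ and the other is not. This means $p\le n<q$, and the flip orbit is then positive.

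So at each of the periods $p,2p,\dots,q$ there are exactly two ports numbered $j$, and at other periods there are none. The positive one is the port of the positive regular orbit at period $p$, and is an upper port at the higher periods. The negative one is the port of the negative regular orbit at period $q$, and is a lower port at the lower periods. Matching them links the two regular orbits through the periods $p,2p,\dots,q$.

The three rules define a period-preserving bijection $\theta:\Per X\to\Per Y$. It is computable in linear space. Indeed, to match a port of period $n$ one needs only counts and lexicographic ranks of orbits of periods $n,n/2,n/4,\dots$. These have $O(n)$ bits, and they are found by running through all words of those lengths. Whether a word is flip is read off from the locally constant function $\epsilon$.

By Proposition~\ref{p:real}, a quiet chain carries $X^+$ to $Y^+$ along $\theta$. Run it beside $Y^-$, and then cancel $Y^+\sqcup Y^-$. This joins matched ports by paths of constant period and ends at the empty block. A path that meets no port has depth at most $1$.
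\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:dich}]
Assume (B3). Every path in Proposition~\ref{p:main} has finite depth, so none contains a cascade. Lemma~\ref{l:global} gives (B1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The hypothesis implies $h_->0$ and $k\ge1$. Each $h_\pm$ is the largest entropy of a basic set of that sign. Mixing basic sets have period $1$, so (B4) holds, and we use the family just constructed.

We have $s_n^\pm=O(e^{h_+n})$. Since $2^kn$ is even, Lemma~\ref{l:count} gives $a_{2^kn}^\pm\ge c\,e^{2^kh_-n}/n$ for large $n$. Therefore
\[
s_n^+\le s_{2^kn}^-\quad\text{and}\quad s_n^-\le s_{2^kn}^+\qquad\text{for all large }n .
\]
So a regular boundary orbit of large period $n$ is joined to one of period at most $2^kn$. Apply this to the end of each path that has the smaller period. Only finitely many paths are left with depth greater than $k$.
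\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $B$ be the block of $x\mapsto3-x^2$. It is coded by the full $2$-shift and has unstable dimension $1$. The quadratic family shows that it is balanced with the empty block. Let $Y$ be a mixing shift with entropy in $(0,\gamma)$. Take $A_1$ empty and
\[
A_2=B\sqcup H_Y\sqcup SH_Y .
\]
The last two terms cancel in \eqref{e:bal}, so the pair is balanced. There are infinite mixing basic sets of both signs, so (B3) holds by Lemma~\ref{l:count}. Only the orbits of $SH_Y$ have unstable dimension different from $1$, and they form a fraction $O(e^{\gamma p}2^{-p})$ of the orbits of period $p$. Apply Proposition~\ref{p:main} and the first part of Lemma~\ref{l:global}.
\end{proof}

\section{Discussion}\label{s:disc}

\noindent{\bf Routes to chaos.} Under ($A_0$--$A_4$), every route to chaos passes through infinitely many cascades. Theorem~\ref{t:counter} shows that this conclusion can be lost when the exceptional orbits have positive entropy, however small. What persists is Theorem~\ref{t:lower}(b). As the growth rate of the exceptional orbits tends to zero, the number of successive doublings that cannot be avoided tends to infinity.

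\head{Scope of the construction.} Our families use extra dimensions, whose number we have not tried to minimize. They are not invertible, and they have orbits that escape to infinity. All of this is permitted by ($A_0$--$A_2$). The results do not decide the conjecture of \cite{SY} in a prescribed low dimension, or for diffeomorphisms of a compact manifold.

\head{Open questions.} What is the least dimension in which Theorem~\ref{t:counter} holds? Does Theorem~\ref{t:dich} extend to hyperbolic sets that are not totally disconnected? Finally, when $h_+=2^kh_->0$ in the mixing case, our theorems place the forced depth at $k$ or $k+1$, and it remains to determine which value occurs.

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ba} D.~A. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$, {\em J. Comput. System Sci.} 38 (1989), 150--164.

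\bibitem{BLS} M.-P. B\'eal, S. Lombardy and J. Sakarovitch, Conjugacy and equivalence of weighted automata and functional transducers, {\em Lecture Notes in Comput. Sci.} 3967 (2006), 58--69.

\bibitem{BC} M. Ben-Or and R. Cleve, Computing algebraic formulas using a constant number of registers, {\em SIAM J. Comput.} 21 (1992), 54--58.

\bibitem{CPT} S. Crovisier, E. Pujals and C. Tresser, Mildly dissipative diffeomorphisms of the disk with zero entropy, arXiv:2005.14278.

\bibitem{Fr} J. Franks, Period doubling and the Lefschetz formula, {\em Trans. Amer. Math. Soc.} 287 (1985), 275--283.

\bibitem{GM} A.~M. Garsia and S.~C. Milne, A Rogers--Ramanujan bijection, {\em J. Combin. Theory Ser. A} 31 (1981), 289--339.

\bibitem{Ha} J. Hartmanis, On non-determinancy in simple computing devices, {\em Acta Inform.} 1 (1972), 336--344.

\bibitem{IS} E. Igra and V. Sopin, Period-doubling cascades invariants: braided routes to chaos, arXiv:2504.07572.

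\bibitem{JSY} M.~R. Joglekar, E. Sander and J.~A. Yorke, Fixed points indices and period-doubling cascades, {\em J. Fixed Point Theory Appl.} 8 (2010), 151--176.

\bibitem{LMT} K.-J. Lange, P. McKenzie and A. Tapp, Reversible space equals deterministic space, {\em J. Comput. System Sci.} 60 (2000), 354--367.

\bibitem{LM} D. Lind and B. Marcus, {\em An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{Pa} W. Parry, A finitary classification of topological Markov chains and sofic systems, {\em Bull. London Math. Soc.} 9 (1977), 86--92.

\bibitem{Ru} D. Ruelle, {\em Elements of Differentiable Dynamics and Bifurcation Theory}, Academic Press, 1989.

\bibitem{Sa} V. Salo, Universal groups of cellular automata, arXiv:1808.08697.

\bibitem{SY} E. Sander and J.~A. Yorke, Connecting period-doubling cascades to chaos, arXiv:1002.3363.

\bibitem{galore} E. Sander and J.~A. Yorke, Period-doubling cascades galore, arXiv:0903.3613.

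\bibitem{letter} E. Sander and J.~A. Yorke, The cascades route to chaos, arXiv:0910.3570.

\bibitem{planar} E. Sander and J.~A. Yorke, A period-doubling cascade precedes chaos for planar maps, {\em Chaos} 23 (2013), 033113.

\bibitem{Si} M. Sipser, Halting space-bounded computations, {\em Theoret. Comput. Sci.} 10 (1980), 335--338.

\bibitem{So} M. Soittola, Positive rational sequences, {\em Theoret. Comput. Sci.} 2 (1976), 317--322.

\bibitem{YA} J.~A. Yorke and K.~T. Alligood, Cascades of period-doubling bifurcations: a prerequisite for horseshoes, {\em Bull. Amer. Math. Soc.} 9 (1983), 319--322.

\end{thebibliography}

\end{document}
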